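\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[cm]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Sp{\mathbb{S}^N}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}

\title{The singular Yamabe problem for the conformal logarithmic Laplacian:\\ arbitrary closed sets and the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete conformal metrics of constant logarithmic $Q$-curvature on the complement of a closed set $\Lambda\subset\Sp$. We show that they exist whenever $\Lambda$ has at least two points and finite Hausdorff measure for the gauge $r^{N/2-b/\ln\ln(1/r)}$ with some $b>1$. This includes every closed set with at least two points and dimension less than $N/2$. The constant $1$ is optimal: for $0\le b<1$, a set that is regular for this gauge is not the singular set of any complete conformal metric with curvature bounded below. In particular, submanifolds of dimension $N/2$ are excluded, in contrast with what happens for the scalar curvature. The construction uses no gluing. It combines moving spheres, Schauder's theorem, and a sharp removability result for the logarithmic Yamabe equation.
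\end{abstract}

\section{Introduction}

A classical problem in conformal geometry is to decide which open sets $\Sp\setminus\Lambda$ carry a complete conformal metric of constant positive curvature. For the scalar curvature, Schoen and Yau \cite{SY} showed that $\dim_H\Lambda\le\frac{N-2}2$ is necessary. Such metrics were constructed by Schoen \cite{S88} for finite sets with at least two points, by Mazzeo and Pacard \cite{MP} for submanifolds of dimension less than $\frac{N-2}2$, and by Pacard \cite{P} for submanifolds of dimension exactly $\frac{N-2}2$. Very recently, Li and Zhang \cite{LZ} treated all closed sets with at least two points and $\dim_H\Lambda<\frac{N-2}2$; see also \cite{CM} for finite sets in other manifolds. For the conformal fractional Laplacians $\mathscr P^s_g$ the critical dimension is $\frac{N-2s}2$. We refer to \cite{GMS,ADGW,AWY,ACDFGW,CD} for finite sets and smooth submanifolds.

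In this paper we consider the endpoint $s=0$. Let $g$ be the round metric on $\Sp$, $N\ge2$. Fern\'andez and Salda\~na \cite{FS} showed that the derivative of $\mathscr P^s_g$ at $s=0$ is
\[
\mathscr P^{\log}_gu(x)=c_N\int_{\Sp}\frac{u(x)-u(y)}{|x-y|^N}\,dV_g(y)+A_Nu(x),\qquad c_N=\pi^{-\frac N2}\Gamma(\tfrac N2),\quad A_N=2\psi(\tfrac N2),
\]
where $\psi$ is the digamma function. It is the spherical counterpart of the logarithmic Laplacian of Chen and Weth \cite{CW}. The logarithmic $Q$-curvature of $u^{4/N}g$ is
\begin{equation}\label{Q}
Q^{\log}=u^{-1}\mathscr P^{\log}_gu-\tfrac4N\ln u .
\end{equation}
On the whole sphere, the metrics with constant $Q^{\log}$ are round \cite{FKT,CZ}. A complete example with two punctures is the cylinder \cite[Section 5]{FS}. To our knowledge, there is no existence result for other singular sets.

Let $\Lambda\subsetneq\Sp$ be closed and $\Omega:=\Sp\setminus\Lambda$. By a \emph{conformal metric on $\Omega$} we always mean $u^{4/N}g$ with $u>0$ and $u\in C^\infty(\Omega)\cap L^1(\Omega)$. Integrability is exactly what is needed for \eqref{Q} to make sense in $\Omega$, with $u$ extended by zero. For $b\ge0$ and small $r>0$, let
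\[
h_b(r):=r^{\frac N2-\frac{b}{\ln\ln(1/r)}},
\]
and let $\mathcal H^{h_b}$ be the associated Hausdorff measure. Our main result is the following.

\begin{theorem}\label{main}
Let $\Lambda\subset\Sp$ be a closed set with at least two points such that $\mathcal H^{h_b}(\Lambda)<\infty$ for some $b>1$. This holds, in particular, if $\dim_H\Lambda<\frac N2$. Then, for every $\mu\in\mathbb R$, there are infinitely many complete conformal metrics on $\Sp\setminus\Lambda$ with $Q^{\log}\equiv\mu$.
\end{theorem}

The next result shows that the two-point condition, the dimension $\frac N2$, and the constant $1$ are all optimal. We call a nonempty compact set $\Sigma$ \emph{$h_b$-regular} if it carries a measure $\omega$ with $C^{-1}h_b(r)\le\omega(B(z,r))\le Ch_b(r)$ for all $z\in\Sigma$ and all small $r$. Such a set satisfies $0<\mathcal H^{h_b}(\Sigma)<\infty$. For every $b$, examples are given by Cantor sets in which $2^N$ corner cubes are kept at each step, with suitable ratios tending to $\frac14$.

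\begin{theorem}\label{sharp}
Let $\Lambda\subsetneq\Sp$ be closed and $\Omega=\Sp\setminus\Lambda$.
\begin{itemize}
\item[(i)] If $\dim_H\Lambda>\frac N2$, then no conformal metric on $\Omega$ is complete.
\item[(ii)] If $\Lambda$ contains an $h_b$-regular set with $0\le b<1$, then no complete conformal metric on $\Omega$ has $Q^{\log}$ bounded below.
\item[(iii)] If $\Lambda$ is a point, then no complete conformal metric on $\Omega$ has constant $Q^{\log}$.
\end{itemize}
\end{theorem}

\begin{corollary}
The complement of a closed $k$-dimensional submanifold of $\Sp$, other than a point, carries a complete conformal metric with constant $Q^{\log}$ if and only if $k<\frac N2$. The complement of an $h_b$-regular set with $b\ne1$ carries one if and only if $b>1$.
\end{corollary}

Thus the behavior at the critical dimension is the opposite of that in \cite{P,CD}, and even $\mathcal H^{N/2}(\Lambda)=0$ is not sufficient for existence. We do not decide the case $b=1$, and we do not characterize all the admissible sets of dimension exactly $\frac N2$.

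The double logarithm has the following heuristic explanation, which is not used in the proofs. At distance $r$ from a flat set of dimension $\frac N2-\eps$, the homogeneous solution satisfies $u^{2/N}\approx e^{-1/\eps}/r$. With $\eps=b/\ln\ln(1/r)$, the distance to $\Lambda$ becomes $\int_0(\ln\frac1r)^{-1/b}\frac{dr}r$, and its convergence changes at $b=1$.

Let us describe the proof. From \cite{LZ} we take the idea of adding finitely many punctures at a time, in such a way that each stage adds a fixed amount of length. In \cite{LZ} the stages are built by gluing Delaunay ends. Here neither such ends nor a linear theory are available, and the operator has order zero. Instead, we truncate the nonlinearity, place point sources on $\Lambda$, and let a fixed point argument choose their strengths: a source may be active only if the length that it controls equals a prescribed value. Compactness comes from moving spheres, in the spirit of \cite{S91,Li,FKT}. Length is measured by an integral of Wolff type, as in \cite{La,Ka}.

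The main analytic step is Proposition \ref{remov}, which says that $\Lambda$ is removable for solutions of small length. It guarantees that the sources of a new stage do not disturb the previous stages, and it is the origin of the constant $1$. Theorem \ref{sharp}(ii) is proved with a test function argument of the type used in \cite{BP}.

The paper is organized as follows. Section \ref{sec:trunc} is devoted to the truncated equation, and Section \ref{sec:remov} to the removability result. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec:exist} and \ref{sec:non}.

\section{The truncated equation and its properties}\label{sec:trunc}

We write $dy$ for $dV_g(y)$, $\|\cdot\|_1$ for the norm of $L^1(\Sp)$, and $B(x,r):=\{y\in\Sp:|x-y|<r\}$. Unless otherwise stated, $C,c>0$ depend only on $N$. Let
\[
a:=\tfrac N2\ge1,\qquad \kappa:=\tfrac4N=\tfrac2a,\qquad K(x,y):=\frac{c_N}{|x-y|^{N}},\qquad \cL:=\mathscr P^{\log}_g-A_N,\qquad \sigma_u(x,r):=r^a\fint_{B(x,r)}u .
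\]
Multiplying $u$ by a positive constant adds a constant to \eqref{Q}. Hence it suffices to study the equation $\cL u=\kappa u\ln u$.

The image of $K(x,y)\,dy$ under $\rho=|x-y|$ is $2(1-\rho^2/4)^{a-1}d\rho/\rho$. In particular,
\begin{equation}\label{tail}
\int_{|x-y|\ge r}K(x,y)\,dy=2\ln\tfrac1r+O(1)\qquad\text{for }0<r\le2.
\end{equation}
For $r\le1$, let $\chi_{z,r}(x):=\min\{1,(2-|x-z|/r)_+\}$. Then $\cL\chi_{z,r}\le0$ outside $B(z,2r)$ and
\begin{equation}\label{cut}
\cL\chi_{z,r}\le2\chi_{z,r}\ln\tfrac1r+C,\qquad \iint|\chi_{z,r}(x)-\chi_{z,r}(y)|K\,dx\,dy\le Cr^N\ln\tfrac2r .
\end{equation}

\begin{lemma}\label{res}
For $\lambda\ge1$, the operator $(\cL+\lambda)^{-1}$ has a kernel $R_\lambda(x,y)$ which is a strictly decreasing function of $|x-y|$ and is smooth off the diagonal. Moreover,
\[
\int R_\lambda(x,y)\,dy=\lambda^{-1},\qquad |x-y||\nabla_xR_\lambda|\le CR_\lambda,\qquad R_\lambda\ge c\lambda^{-2},
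\]
and $R_\lambda$ is compact from finite measures to $L^1(\Sp)$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{FS}, $\cL$ acts on spherical harmonics of degree $j$ as multiplication by
\[
\varphi(j)=2\psi(j+a)-2\psi(a)=2\int_0^\infty(1-e^{-js})\frac{e^{-as}}{1-e^{-s}}\,ds .
\]
This is an unbounded Bernstein function. Hence $(\lambda+\varphi(j))^{-1}=\int e^{-js}\,U(ds)$ for a positive measure $U$ on $(0,\infty)$ of mass $\lambda^{-1}$, see \cite[Chapter 3]{SSV}. Therefore $R_\lambda=\int P_s\,U(ds)$, where $P_s(x,y)=|\Sp|^{-1}(1-e^{-2s})|e^{-s}x-y|^{-N-1}$ is the Poisson kernel. This gives all the claims except the lower bound; compactness holds because $R_\lambda$ is an $L^1$-limit of smooth kernels.

The minimum $R_{\min}$ is attained at the antipode. There the equation gives $\lambda R_{\min}=\int(R_\lambda-R_{\min})K\ge c(\lambda^{-1}-|\Sp|R_{\min})$, and the lower bound follows.
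\end{proof}

Fix $\lambda\ge1$, to be chosen in Section \ref{sec:exist}, and let $R:=R_\lambda$. For $\theta\in[0,\infty]$, set
\[
V_\theta(u):=\min\big\{\max\{\kappa\ln u,-\lambda\},\,\theta-\lambda\big\},\qquad F_\theta(u):=u\,(\lambda+V_\theta(u)).
\]
Then $0\le F_\theta(u)\le\theta u$ and $0\le uV_\theta'(u)\le\kappa$. Let $\cX$ be the set of pairs $(\theta,u)$ such that $u=R\nu$ for a nonzero finite measure $\nu\ge F_\theta(u)\,dx$. By Lemma \ref{res},
\begin{equation}\label{low}
\nu(\Sp)=\lambda\|u\|_1\qquad\text{and}\qquad u\ge c\lambda^{-1}\|u\|_1 .
\end{equation}
We say that $u$ is \emph{regular} in an open set if it is locally bounded and $\nu=F_\theta(u)\,dx$ there. In that case $u$ is continuous and $\cL u=V_\theta(u)u$ in this set. We denote by $\sing u$ the complement of the largest open set in which $u$ is regular.

\begin{lemma}\label{lin}
Let $\theta<\infty$ and let $0\le u\in L^1$ satisfy $u=R(F_\theta(u)+\sum_{z\in Z}m_z\delta_z)$, with $Z$ finite and $m_z>0$. Then $u$ is regular outside $Z$.
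\end{lemma}
\begin{proof}
Let $R_1:=(R-j)_+$, with $j$ so large that $\theta\int R_1\,dy\le\frac12$. Then $u\le\theta R_1u+C_u+\sum m_zR(\cdot,z)$ for a constant $C_u$. By iteration, $u\le2C_u+\sum m_z\tilde R(\cdot,z)$, where $\tilde R:=\sum_{i\ge0}(\theta R_1)^iR$. A composition of nonincreasing functions of $|x-y|$ is again nonincreasing, as one sees by reflecting across the bisector of two points. So $\tilde R$ is integrable and nonincreasing, hence bounded away from the diagonal.
\end{proof}

It is essential that the constant in the next lemma does not depend on $\theta$ or $\lambda$.

\begin{lemma}\label{harnack}
Let $(\theta,u)\in\cX$ be regular in $B(z,\delta)$, $\delta\le1$. Then $|\nabla\ln u|\le C/\delta$ in $B(z,\delta/8)$, unless $\sing u=\emptyset$ and $\int_{B(z,\delta)}u^2\ge\frac12\int_{\Sp}u^2$.
\end{lemma}
\begin{proof}
Assume that the exceptional case does not occur. Fix $\xi\in B(z,\delta/2)$. Let $S_+$ be the open hemisphere centered at $\xi$, and let $x\mapsto\bar x$ be the reflection across $\partial S_+$. For $\varrho\le\delta/4$, let $\phi$ be the conformal dilation that fixes $\pm\xi$ and maps $S_+$ onto $B(\xi,\varrho)$, and write $\phi^*g=J^2g$. On $S_+$ we have $J(x)\le J(\bar x)$ and $J\le C\varrho$. Set $v:=J^a\,u\circ\phi$ and $w_\varrho(x):=v(x)-v(\bar x)$. We claim that $w_\varrho\le0$ in $S_+$ for all $\varrho\le\delta/4$.

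By the conformal law \cite[Proposition 1.6]{FS},
\[
(\cL+\lambda')v=f(J,v)+\tilde\nu,\qquad f(J,v):=v\big(\lambda'+V_\theta(J^{-a}v)+2\ln J\big),
\]
where $\tilde\nu\ge0$ is a measure that vanishes near $\overline{S_+}$. We take $\lambda'$ large, locally uniformly in $\varrho$. Then $f$ is nondecreasing in $v$. It is also nondecreasing in $J$, because $a\,uV_\theta'(u)\le2$. For $x,y\in S_+$ we have $D(x,y):=R_{\lambda'}(x,y)-R_{\lambda'}(x,\bar y)>0$, and
\begin{equation}\label{refl}
w_\varrho(x)=\int_{S_+}D(x,y)\big[f(J(y),v(y))-f(J(\bar y),v(\bar y))\big]dy-\int_{S_+}D(x,y)\,d\tilde\nu(\bar y).
\end{equation}
Let $L$ be the supremum of $\partial_vf(J(y),v')$ over $y\in S_+$ and $0<v'\le v(y)$, which is finite. The bracket in \eqref{refl} is at most $L(w_\varrho)_+(y)$. Hence
\begin{equation}\label{small}
\int_{S_+}(w_\varrho)_+\le L\,\Big(\sup_y\int_{S_+\cap\{w_\varrho>0\}}R_{\lambda'}(x,y)\,dx\Big)\int_{S_+}(w_\varrho)_+ .
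\end{equation}
For small $\varrho$ we have $L<\lambda'$, because $u$ is bounded near $\xi$ and $\ln J\to-\infty$ uniformly on $S_+$. Then \eqref{small} gives $w_\varrho\le0$.

Suppose that $w_{\varrho_*}\le0$ for some $\varrho_*<\delta/4$. Then the bracket in \eqref{refl} is nonpositive. So either $w_{\varrho_*}<0$ in $S_+$, or $w_{\varrho_*}\equiv0$ and $\tilde\nu=0$. In the second case $u$ is regular everywhere and $B(\xi,\varrho_*)$ carries half of $\int u^2$, which we have excluded. Thus $w_{\varrho_*}<0$. Since $w_\varrho$ is continuous in $\varrho$ with values in $L^1$, we get $|S_+\cap\{w_\varrho>0\}|\to0$ as $\varrho\to\varrho_*$. Then \eqref{small} gives $w_\varrho\le0$ for $\varrho$ near $\varrho_*$. The condition $w_\varrho\le0$ is also closed in $\varrho$, and the claim follows.

Now let $x,y\in B(z,\delta/8)$ with $|x-y|$ much smaller than $\delta$. Take $\xi$ on the great circle through $y$ and $x$, beyond $x$, with $|x-\xi|=\delta/8$. For some $\varrho\le\delta/4$, the conformal reflection across $\partial B(\xi,\varrho)$ maps $x$ to $y$. Its conformal factor at $x$ is $\sin d_g(\xi,y)/\sin d_g(\xi,x)$. The claim therefore gives $u(x)\le(1+C|x-y|/\delta)u(y)$.
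\end{proof}

In particular,
\begin{equation}\label{grad}
|\nabla\ln u(x)|\le\frac{C}{\dist(x,\sing u)}\qquad\text{whenever }\sing u\ne\emptyset .
\end{equation}

\begin{lemma}\label{comp}
Let $(\theta_j,u_j)\in\cX$ with $\sing u_j\ne\emptyset$ and with $\|u_j\|_1$ bounded above and away from zero. Then a subsequence converges in $[0,\infty]\times L^1$ to some $(\theta,u)\in\cX$, and every point of $\sing u$ is a limit of points $z_j\in\sing u_j$.
\end{lemma}
\begin{proof}
By \eqref{low} and Lemma \ref{res}, we may assume that $\theta_j\to\theta$, $\nu_j\rightharpoonup\nu$, and $u_j\to u=R\nu$ in $L^1$ and a.e. We may also assume that $\sing u_j$ converges in the Hausdorff distance. Fatou's lemma gives $\nu\ge F_\theta(u)\,dx$. Outside the limit set, $u_j\to u$ locally uniformly by \eqref{grad}, so $u$ is regular there.
\end{proof}

We close this section with two properties of the untruncated equation.

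\begin{lemma}\label{lower}
Let $(\infty,u)\in\cX$ and $p>1$. Then $r^au\ge c_p\min\{\sigma_u(z,r),1\}^p$ a.e.\ in $B(z,r)$, for all $z\in\Sp$ and $r\le1$.
\end{lemma}
\begin{proof}
We have $\cL u\ge\kappa u\ln u$ in the sense of distributions. By Jensen's inequality, the same holds for $P_su$, so we may assume that $u$ is smooth. Let $\chi:=\chi_{z,r}$, and let $x$ be a minimum point of $u/\chi$, with minimum value $\xi r^{-a}$. By \eqref{cut}, at the point $x$,
\[
\kappa\xi\chi\ln(\xi\chi r^{-a})\le r^a\cL u=\xi\cL\chi-\int(r^au-\xi\chi)K\,dy\le\xi\big(2\chi\ln\tfrac1r+C\big)-c\,\sigma_u(z,r).
\]
Since $\kappa a=2$, this gives $c\,\sigma_u(z,r)\le C\xi+\kappa\xi\ln_+(1/\xi)$. The right-hand side is at most $C_p\xi^{1/p}$ if $\xi\le1$.
\end{proof}

\begin{lemma}\label{smooth}
Let $(\infty,u)\in\cX$ with $u\ge e^{-\lambda/\kappa}$ and $\sing u\ne\emptyset$. Then $u$ is smooth outside $\sing u$.
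\end{lemma}
\begin{proof}
On the range of $u$ we have $F_\infty(u)=F(u):=u(\lambda+\kappa\ln u)$. By \eqref{grad}, $u\in C^{0,1}_{loc}$ outside $\sing u$. Suppose that $u\in C^{k-1,1}_{loc}$ there, and let $\chi$ be a smooth cutoff supported away from $\sing u$. Write $R=R_1+R_2$, where $R_1$ is $R$ times a radial cutoff at a small scale. Then $R_2$ is smooth, and $\|R_1\|_{L^\infty\to L^\infty}\sup_{\{\chi\ne0\}}|F'(u)|\le\frac12$ if the scale is small enough.

Near the support of $\chi$, the function $u-R_1F(u)$ is smooth. Apply $k$ infinitesimal rotations $X_i$, which commute with $R_1$, and set $w:=\chi X_1\cdots X_ku\in L^\infty$. By the gradient bound in Lemma \ref{res}, the commutator $[\chi,R_1]$ maps bounded functions to Lipschitz functions. Hence $w-R_1(F'(u)w)$ is Lipschitz. For every rotation $O$, it follows that $\|w\circ O-w\|_\infty\le\frac12\|w\circ O-w\|_\infty+C_u|O-I|$. So $w$ is Lipschitz, and $u\in C^{k,1}_{loc}$.
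\end{proof}

\section{A sharp removability result}\label{sec:remov}

In this section and the next, we fix $b>1$ and $q$ such that $1<aq<b$.

\begin{proposition}\label{remov}
There is $\eta=\eta(N,q)\in(0,\frac12)$ with the following property. Let $S\subset\Sp$ be compact with $\mathcal H^{h_b}(S)<\infty$, and let $(\theta,u)\in\cX$ be such that $\sing u\setminus S$ is finite. If, for some $\rho\in(0,1]$,
\begin{equation}\label{short}
\int_0^\rho\min\{\sigma_u(z,r),1\}^q\,\frac{dr}r\le\eta\qquad\text{for all }z\in S,
\end{equation}
then $S\cap\sing u=\emptyset$.
\end{proposition}

The proof rests on a supersolution of the linear equation satisfied by $u$, whose growth is as slow as possible. For most $r$, condition \eqref{short} gives $\sigma_u\le(\ln\frac1r)^{-a\gamma}$ with $\gamma$ slightly less than $1$. The difficulty is that the exceptional scales depend on the point. The weight $W$ below compensates for them.

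\begin{lemma}\label{barrier}
There is $\eps_0=\eps_0(N)>0$ with the following property. Let $S$ be a compact null set, and let $u\in L^1$ be positive and locally Lipschitz outside $S$. Assume that, for some $r_1,k_1>0$ and some function $V$,
\begin{itemize}
\item[(a)] $\sigma_u(x,r)\le\eps_0$ for all $x$ and all $r\le r_1$, and $\sup_x\int_0^2\sigma_u(x,r)^q\frac{dr}r<\infty$;
\item[(b)] $|\cL u-Vu|\le k_1$ and $V\le\kappa\ln u$ in $\{u\ge k_1\}\setminus S$.
\end{itemize}
Then there are constants $k_2\ge k_1$, $C_u>0$, and $b_2<b$, and a function $\Psi$, locally H\"older continuous outside $S$, such that
\begin{gather}
\cL\Psi\ge(V+1)\Psi\quad\text{in }\{u\ge k_2\}\setminus S,\label{B1}\\
1\le\Psi\le C_u(1+u^{1/2}),\qquad \fint_{B(x,e^{-s})}\Psi\le C_ue^{b_2s/\ln s}\quad\text{for all }x\text{ and }s\ge3.\label{B2}
\end{gather}
\end{lemma}
\begin{proof}
Choose $\gamma,b_1,b_2$ with $aq<1/\gamma<b_1<b_2<b$. We use a small number $\eps=\eps(N)\in(0,1/a)$, and a large number $t_0$ that may depend on all the data. Constants $C_u$ may depend on all the data and on $t_0$.

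\emph{Step 1: the definition.} For $t\ge t_0$, let
\begin{gather*}
k(t):=e^{at}t^{-a\gamma},\qquad v_t:=\min\Big\{\frac u{k(t)},1\Big\},\qquad H(x,t):=\frac1{k(t)}\int\frac{e^{t/2}u(y)}{(e^{-t}+|x-y|)^{N-1/2}}\,dy,\\
\beta(x,t):=\frac{b_1}{\ln t}+\eps\min\{1,H(x,t)^\eps\},\qquad W(x,t):=\exp\int_{t_0}^t\beta(x,t')\,dt' .
\end{gather*}
With $\dot W:=\partial_tW=\beta W$, we define
\[
\Psi(x):=1+\int_{t_0}^\infty\dot W(x,t)\,v_t(x)\,dt .
\]
It follows from the definition of $H$ that $|\partial_t\ln H|\le C$, that $H(y,t)\le(1+e^t|x-y|)^NH(x,t)$, and that
\begin{equation}\label{H}
\int_{|x-y|\ge e^{-t}}uK\,dy\le Ck(t)H(x,t),\qquad \fint_{B(x,\xi e^{-t})}u\le C\xi^{-1/2}k(t)H(x,t)\quad\text{for }1\le\xi\le4e^t .
\end{equation}
For $\eps$ small and $t_0$ large, we have
\begin{equation}\label{rates}
(N+2)\eps\le\tfrac14,\qquad\beta\le2\eps,\qquad|\partial_t\ln\dot W|\le\tfrac1{16},\qquad\tfrac12\le k'/k\le a .
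\end{equation}

\emph{Step 2: growth.} If $u(x)=k(T)$ with $T\ge t_0$, then \eqref{rates} gives $\Psi(x)\le CW(x,T)\le Ce^{2\eps T}$. Also, $\Psi$ is bounded where $u\le k(t_0)$. This proves the first part of \eqref{B2}.

A dyadic decomposition shows that $t^{-a\gamma}H(x,t)\le C\sum_{0\le j\le t+2}e^{-j/2}\sigma_u(x,e^{j-t})$. Hence, by (a), $\int_{t_0}^\infty(t^{-a\gamma}H)^q\,dt\le C_u$ uniformly in $x$. Since $\eps<q$, H\"older's inequality yields
\[
\int_{t_0}^tH^\eps\,dt'\le C_u\,t^{1-\eps(1/q-a\gamma)} .
\]
The exponent is less than $1$, because $a\gamma q<1$. Therefore $W(x,t)\le C_ue^{b't/\ln t}$, where $b':=(b_1+b_2)/2$. Moreover, $\fint_{B(x,e^{-s})}v_t\le\min\{1,C_ue^{as}/k(t)\}$ by (a). We split the integral defining $\Psi$ at $t=s+2\ln s$, where $k(t)\ge e^{as}$ for large $s$. Using \eqref{rates} beyond this point, we obtain the second part of \eqref{B2}.

\emph{Step 3: variation of the weight.} Let $t^*\in[t_0,t]$ be such that $H(x,\cdot)>1$ on $(t^*,t]$; the choice $t^*=t$ is always allowed. Put $\xi:=e^{t^*}|x-y|$. On $(t^*,t]$ the function $\beta(x,\cdot)$ has its largest possible value, so $\beta(y,\cdot)\le\beta(x,\cdot)$ there. For $t'\le t^*$ we have $\beta(y,t')-\beta(x,t')\le\eps\min\{1,e^{t'}|x-y|\}$, and the integral of this bound is at most $2\eps\ln(1+\xi)$. Finally, $\beta(y,t)\le(1+\xi)^{N\eps}\beta(x,t)$. Hence
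\begin{equation}\label{var}
\dot W(y,t)\le(1+\xi)^{1/4}\,\dot W(x,t)\le\big(1+\min\{\xi,\xi^{1/4}\}\big)\dot W(x,t).
\end{equation}
With $t^*=t$, this shows that $\Psi$ is locally H\"older continuous outside $S$. It also shows that $\cL\Psi$ may be computed there under the integral sign.

Let $x\notin S$, and let $u^*(x):=\sup_r\fint_{B(x,r)}u$, so that $u(x)\le u^*(x)<\infty$. We claim that
\begin{equation}\label{E}
E_t:=\int\big(\dot W(y,t)-\dot W(x,t)\big)_+v_t(y)K(x,y)\,dy\le C\dot W(x,t)\min\Big\{1,\frac{u^*(x)}{k(t)}\Big\}^{1/4}.
\end{equation}
If $H(x,\cdot)>1$ on $[t_0,t]$, then $E_t=0$. Otherwise, let $t^*\le t$ be the last time with $H(x,t^*)\le1$. By \eqref{H},
\[
\fint_{B(x,\xi e^{-t^*})}v_t\le\min\Big\{1,\,C\xi^{-1/2},\,\frac{u^*(x)}{k(t)}\Big\}\le C\min\{1,\xi^{-3/8}\}\min\Big\{1,\frac{u^*(x)}{k(t)}\Big\}^{1/4}.
\]
The sum of $\min\{\xi,\xi^{1/4}\}\min\{1,\xi^{-3/8}\}$ over dyadic $\xi$ is finite, so \eqref{var} gives \eqref{E}.

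\emph{Step 4: the inequality \eqref{B1}.} Fix $x\notin S$ with $u(x)=k(T)\ge k_1$ and $T\ge t_0$. We omit $x$ from the notation. We have
\begin{equation}\label{split}
(\cL-V)\Psi\ge-V+\int_{t_0}^\infty\big(\dot W\,(\cL-V)v_t-E_t\big)\,dt .
\end{equation}

Let first $t\le T$. Then $v_t(x)=1\ge v_t$, so by \eqref{tail}, for every $r\le2$,
\[
\cL v_t\ge2\ln\tfrac1r-C-\frac1{k(t)}\int_{|x-y|\ge r}uK\,dy .
\]
If $H\le1$, we take $r=e^{-t}$ and use \eqref{H}. If $H>1$, we choose $r$ with $\eps_0r^{-a}=k(t)$. By (a), the last integral is then at most $Ck(t)$, provided $t_0$ is large. Thus $\cL v_t\ge\kappa\ln k(t)+2\ell$, where
\[
\ell=\gamma\ln t-C\quad\text{if }H\le1,\qquad\qquad \ell=\tfrac1a\ln\tfrac1{\eps_0}-C\quad\text{if }H>1 .
\]
In the first case $1/\beta\le b_1^{-1}\ln t$, and $b_1^{-1}<\gamma$. In the second case $1/\beta\le1/\eps$. Therefore, given any $L=L(N)$, we can choose $\eps_0=\eps_0(N)$ and then $t_0$ so that $\ell\ge1/\beta+L$ in both cases. By (b), $V\le\kappa\ln k(t)+2(T-t)$ and $V\le2T$. An integration by parts now gives
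\begin{equation}\label{lowlev}
-V+\int_{t_0}^T\dot W\,(\cL-V)v_t\,dt\ge-2T+2\int_{t_0}^T\big(W+L\dot W-(T-t)\dot W\big)dt=2L\,(W(T)-1)-2t_0 .
\end{equation}

Let now $t\ge T$. Since $k(t)v_t=u-(u-k(t))_+$, assumption (b) gives
\[
k(t)\,(\cL-V)v_t\ge\int(u-k(t))_+K\,dy-k_1\ge c\,(u^*-k(t))_+-k_1 .
\]
We keep the positive term only for $t\in[T,T+1]$, where $k(t)\le e^au$. This yields
\[
\int_T^\infty\dot W\,(\cL-V)v_t\,dt\ge c\,\dot W(T)\Big(\frac{u^*}u-e^a\Big)-C_u .
\]
On the other hand, by \eqref{E} and \eqref{rates},
\[
\int_{t_0}^\infty E_t\,dt\le CW(T)+C\dot W(T)\Big(\frac{u^*}u\Big)^{1/4}.
\]
The function $C\tau^{1/4}-c\tau$ is bounded above for $\tau\ge0$, and $\dot W\le W$. Hence \eqref{split} and \eqref{lowlev} give
\[
(\cL-V)\Psi\ge(2L-C)W(T)-C_u ,
\]
where $C$ depends only on $N$. Recall that $\Psi\le CW(T)$, and note that $W(T)\to\infty$ as $T\to\infty$, uniformly in $x$. So \eqref{B1} follows by taking $L$ and then $k_2$ large.
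\end{proof}

\begin{proof}[Proof of Proposition \ref{remov}]
Replacing $S$ by $S\cap\sing u$, we argue by contradiction and assume that $\emptyset\ne S\subset\sing u$. For $r\le r'\le2r$ we have $\sigma_u(z,r')\ge c\,\sigma_u(z,r)$. So, for small $\eta$, \eqref{short} implies that $\sigma_u(z,r)\le C\eta^{1/q}$ for $z\in S$ and $r\le\rho/2$.

Let $x\notin S$ be close to $S$, let $z\in S$ be a nearest point, and let $d:=|x-z|=\dist(x,\sing u)$. For $r\ge d/2$ we have $\sigma_u(x,r)\le C\sigma_u(z,3r)$. For $r\le d/2$, \eqref{grad} gives $\sigma_u(x,r)\le C(r/d)^a\sigma_u(x,d/2)$.

Let $\zeta$ be a smooth cutoff that equals $1$ near $S$ and is supported in a small neighborhood of $S$. Set $\tilde u:=\zeta u+1-\zeta$. By the above estimates, $\tilde u$ satisfies (a) of Lemma \ref{barrier} if $\eta=\eta(N,q)$ is small. It is bounded outside every neighborhood of $S$, so it also satisfies (b), with $V=V_\theta(u)$ and $k_1$ large. Let $\Psi$ be given by the lemma, and set $w:=(\tilde u-k_2\Psi)_+$.

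At points outside $S$ where $w>0$, we have $\tilde u>k_2$ and $\cL w\le\cL(\tilde u-k_2\Psi)\le Vw$. At those where $w=0$, we have $\cL w\le0$. Hence, by \eqref{B1},
\begin{equation}\label{wr}
\Psi\cL w-w\cL\Psi\le-w\Psi\qquad\text{outside }S .
\end{equation}
Fix $b_3\in(b_2,b)$, so that $\mathcal H^{h_{b_3}}(S)=0$. Cover $S$ by finitely many balls $B(z_j,r_j)$, $z_j\in S$, with $\sum h_{b_3}(r_j)$ small, and let $\chi:=\max_j\chi_{z_j,r_j}$. Multiplying \eqref{wr} by $1-\chi$, integrating, and symmetrizing, we get
\begin{align*}
\int(1-\chi)w\Psi&\le\iint w(y)\Psi(x)\,\big(\chi(y)-\chi(x)\big)K\,dx\,dy\\
&\le\sum_j\int_{B(z_j,2r_j)}\tilde u(y)\int\Psi(x)\min\Big\{1,\frac{|x-y|}{r_j}\Big\}K\,dx\,dy .
\end{align*}
Let $s_j:=\ln(1/r_j)$. By \eqref{B2} and a dyadic decomposition, the inner integral is at most $C_us_je^{b_2s_j/\ln s_j}$. Moreover, $\int_{B(z_j,2r_j)}\tilde u\le Cr_j^a$. So the right-hand side is at most $C_u\sum h_{b_3}(r_j)$, which is arbitrarily small. It follows that $w=0$ a.e. Thus $\tilde u\le k_2\Psi\le C_u(1+\tilde u^{1/2})$, and $u$ is bounded near $S$.

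Finally, \eqref{cut} gives $\nu(B(z,r))\le\int u\,(\cL+\lambda)\chi_{z,r}\le C_ur^N\ln\frac2r$ for $z\in S$ and small $r$. Since $\dim_HS\le a<N$, we get $\nu(S)=0$. So $u$ is regular near $S$, a contradiction.
\end{proof}

\section{Complete metrics with a prescribed singular set}\label{sec:exist}

Let $\Lambda$ be as in Theorem \ref{main}, and let $\eta$ be given by Proposition \ref{remov}. Fix two distinct points $z_\pm\in\Lambda$, and let $\delta_0:=|z_+-z_-|/2$. We choose the remaining constants in the following order.

\begin{enumerate}
\item We take $r_0\le\delta_0/8$ so small that the gradient bound of Lemma \ref{harnack} in $B(z_\pm,\delta_0/8)$ implies
\begin{equation}\label{eighth}
\int_{B_\pm}u\le\tfrac18\|u\|_1,\qquad\text{where }B_\pm:=B(z_\pm,r_0).
\end{equation}
\item We set $\zeta:=1-\chi_{z_+,r_0/2}-\chi_{z_-,r_0/2}$ and $\lambda_0:=8\|\cL\zeta\|_\infty$.
\item We take any $m>0$ so small that $\kappa\ln u\le-\lambda_0$ on the support of $\zeta$, whenever $\emptyset\ne\sing u\subset\{z_\pm\}$ and $\|u\|_1\le4m$. By \eqref{grad}, this is possible independently of $\theta$ and $\lambda$.
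\item We take $\lambda\ge\max\{1,\lambda_0\}$ so large that $c\lambda^{-1}m\ge e^{-\lambda/\kappa}$, with $c$ as in \eqref{low}.
\end{enumerate}

A \emph{constraint} is a pair $(z,G)$, where $z\in\Lambda$ and $G$ is a functional of one of the following two types:
\[
G(u)=\frac1m\int_{B_\pm}u\quad(z=z_\pm),\qquad\qquad G(u)=\frac1\eta\int_\delta^\rho\min\{\sigma_u(z,r),1\}^q\,\frac{dr}r\quad(0<2\delta\le\rho\le1).
\]
We call the first two the \emph{base constraints}, and the others \emph{length constraints}. A constraint is \emph{tight} at $u$ if $G(u)=1$. Each $G$ is continuous on nonnegative functions in $L^1$. Since $\eta<\ln2$,
\begin{equation}\label{big}
G(u)>1\quad\text{whenever }\inf u\text{ is large, with a threshold that does not depend on }z\text{ or }\delta .
\end{equation}

Let $\cC$ be a finite set of constraints that contains the base constraints. We denote by $\cS(\cC)$ the set of all $(\theta,u)\in\cX$ such that
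\begin{itemize}
\item[(S1)] $G(u)\ge1$ for all $(z,G)\in\cC$;
\item[(S2)] for each $z\in\sing u$, some constraint $(z,G)\in\cC$ is tight at $u$;
\item[(S3)] either $\|u\|_1\le4m$ or $\theta=0$.
\end{itemize}
We say that $\cC$ is \emph{good} if $\|u\|_1<4m$ for all $(\theta,u)\in\cS(\cC)$.

\begin{lemma}\label{base}
The set $\cS(\cC)$ is compact, and $\sing u\ne\emptyset$ for all its elements. The set $\cC_0$ consisting of the two base constraints is good.
\end{lemma}
\begin{proof}
Let $(\theta,u)\in\cS(\cC)$ and suppose that $\sing u=\emptyset$. If $\theta=0$, then $u=0$, which is impossible. So $\|u\|_1\le4m$. One of the disjoint balls $B(z_\pm,\delta_0)$ carries less than half of $\int u^2$. For that sign, Lemma \ref{harnack} and \eqref{eighth} give $\int_{B_\pm}u\le m/2$, which contradicts (S1).

Hence $\sing u\ne\emptyset$, and some constraint is tight. By \eqref{low} and \eqref{big}, $\|u\|_1$ is bounded on $\cS(\cC)$. Also, $\|u\|_1\ge m$. Compactness now follows from Lemma \ref{comp}.

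Let $(\theta,u)\in\cS(\cC_0)$. For each sign, either $\int_{B_\pm}u=m$, or $u$ is regular in $B(z_\pm,\delta_0)$ and \eqref{eighth} holds. By (S3) and the choice of $m$ and $\lambda$, we have $V_\theta(u)\le-\lambda_0$ on the support of $\zeta$. Testing the equation with $\zeta$ gives $\lambda_0\int u\zeta\le-\int u\cL\zeta\le\frac{\lambda_0}8\|u\|_1$. Therefore
\[
\|u\|_1\le2\max\{m,\tfrac18\|u\|_1\}+\tfrac18\|u\|_1 ,
\]
which implies that $\|u\|_1<4m$.
\end{proof}

For each $\delta>0$, fix a finite set $Y_\delta\subset\Lambda$ such that every point of $\Lambda$ is within distance $\delta$ of $Y_\delta$.

\begin{lemma}\label{ext}
Let $\cC$ be good and $\rho\in(0,1]$. Let $\cC^\delta$ be obtained by adding to $\cC$ the length constraints with parameters $\delta,\rho$ at all points of $Y_\delta$. Then $\cC^\delta$ is good for all small $\delta$.
\end{lemma}
\begin{proof}
Otherwise, there are $\delta_j\to0$ and $(\theta_j,u_j)\in\cS(\cC^{\delta_j})$ with $\|u_j\|_1\ge4m$. Each $u_j$ has a tight constraint, so $\|u_j\|_1$ is bounded by \eqref{low} and \eqref{big}. Let $(\theta,u)$ be a limit given by Lemma \ref{comp}. It satisfies (S1) for $\cC$, it satisfies (S3), and $\|u\|_1\ge4m$.

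Let $Z$ be the finite set of points at which some constraint of $\cC$ is tight at $u$. Let $S$ be the set of $z\in\Lambda$ at which the inequality in \eqref{short} holds. By Fatou's lemma, $S$ is compact.

A point $z\in\sing u$ is a limit of points $z_j$ that carry a constraint which is tight at $u_j$. If infinitely many of these constraints belong to $\cC$, then $z\in Z$. Otherwise,
\[
\int_{\delta_j}^\rho\min\{\sigma_{u_j}(z_j,r),1\}^q\,\frac{dr}r=\eta\qquad\text{for large }j,
\]
and $z\in S$ by Fatou's lemma. Thus $\sing u\subset Z\cup S$. By Proposition \ref{remov}, $\sing u\subset Z$. So $(\theta,u)\in\cS(\cC)$, which contradicts the assumption that $\cC$ is good.
\end{proof}

\begin{lemma}\label{fix}
If $\cC$ is good, then for every $\Theta\in(0,\infty)$ there is $u$ with $(\Theta,u)\in\cS(\cC)$.
\end{lemma}
\begin{proof}
By compactness, there is $m'<4m$ such that $\|u\|_1\le m'$ on $\cS(\cC)$. Let $\vartheta:[0,\infty)\to[0,\Theta]$ be continuous, equal to $\Theta$ on $[0,m']$, and equal to $0$ on $[4m,\infty)$. Let $Z$ be the set of points that appear in $\cC$, and set $G_z:=\min\{G:(z,G)\in\cC\}$. By \eqref{big} and Lemma \ref{res}, there is $M$ such that $G_z(u)>1$ whenever $u\ge MR(\cdot,z)$.

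On the closed convex set $\{u\in L^1:u\ge0\}\times[0,M]^Z$, consider the map $(u,(m_z))\mapsto(\hat u,(\hat m_z))$ given by
\[
\hat u:=R\Big(F_{\vartheta(\|u\|_1)}(u)+\sum_{z\in Z}m_z\delta_z\Big),\qquad\hat m_z:=\min\big\{M,\,(m_z+1-G_z(u))_+\big\}.
\]
This map is continuous. Its range is relatively compact, because $\|F_{\vartheta(\|u\|_1)}(u)\|_1\le4m\Theta$. By Schauder's theorem, it has a fixed point.

At the fixed point we have $m_z<M$, since otherwise $G_z(u)>1$ and $\hat m_z<M$. Hence $m_z=(m_z+1-G_z(u))_+$. This means that $G_z(u)\ge1$, with equality if $m_z>0$. By Lemma \ref{lin}, the pair $(\vartheta(\|u\|_1),u)$ satisfies (S1) and (S2). It satisfies (S3) by the choice of $\vartheta$. Therefore $\|u\|_1\le m'$, and $\vartheta(\|u\|_1)=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Starting from $\cC_0$, we apply Lemma \ref{ext} successively with $\rho=1/n$. This gives good sets $\cC_0\subset\cC_1\subset\cdots$. By Lemma \ref{fix}, there are pairs $(n,u_n)\in\cS(\cC_n)$, and $m\le\|u_n\|_1\le4m$. By Lemma \ref{comp}, a subsequence converges to some $(\infty,u)\in\cX$ with $\sing u\subset\Lambda$. Moreover, $G(u)\ge1$ for every constraint in every $\cC_n$.

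By \eqref{low} and the choice of $\lambda$, we have $u\ge e^{-\lambda/\kappa}$. Hence $V_\infty(u)=\kappa\ln u$, and $\cL u=\kappa u\ln u$ in $\Omega$.

Let $z\in\Lambda$. If $|z-z'|\le\delta\le r$, then $\sigma_u(z,2r)\ge c\,\sigma_u(z',r)$. So the length constraints added at stage $n$ imply that $\int_0^{2/n}\min\{\sigma_u(z,r),1\}^q\frac{dr}r\ge c_q\eta$. Since $n$ is arbitrary, this integral is infinite. In particular, $u$ is unbounded near $z$. Hence $\sing u=\Lambda$, and $u\in C^\infty(\Omega)$ by Lemma \ref{smooth}. Moreover, Lemma \ref{lower} with $p=aq$ gives
\begin{equation}\label{inf}
\int_0^{\rho}\Big(\inf_{B(z,r)\cap\Omega}u\Big)^{1/a}dr=\infty\qquad\text{for all }z\in\Lambda\text{ and }\rho>0 .
\end{equation}

Suppose that a curve leaves every compact subset of $\Omega$ and has finite length for $u^{4/N}g$. Since $\inf u>0$, it has finite round length, so it converges to a point $z\in\Lambda$. Its length is then bounded below by the integral in \eqref{inf} for some $\rho>0$, a contradiction. So the metric is complete.

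Its curvature is $A_N$. Multiplying $u$ by $e^{(A_N-\mu)/\kappa}$ gives curvature $\mu$. Finally, $m\le\|u\|_1\le4m$ and $m$ can be taken arbitrarily small, so we obtain infinitely many metrics.
\end{proof}

\section{Nonexistence results}\label{sec:non}

\begin{lemma}\label{ray}
If $u^{4/N}g$ is a complete conformal metric on $\Omega$, then $\int_0^1\sigma_u(z,r)^{1/a}\frac{dr}r=\infty$ for every $z\in\Lambda$.
\end{lemma}
\begin{proof}
Suppose that the integral is finite for some $z\in\Lambda$. Since $a\ge1$, Jensen's inequality on dyadic balls gives $\int u^{1/a}|x-z|^{1-N}dx<\infty$. By polar coordinates, some geodesic segment from a point of $\Omega$ to $z$ has a finite integral of $u^{1/a}$. Its portion before the first point of $\Lambda$ is a divergent curve in $\Omega$ of finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Choose $\eps>0$ with $\dim_H\Lambda>a+\eps$. By Vitali's covering lemma, the set where $\limsup_{r\to0}r^{-a-\eps}\int_{B(z,r)}u>1$ has finite $\mathcal H^{a+\eps}$-measure. So there is $z\in\Lambda$ with $\sigma_u(z,r)\le Cr^\eps$ for small $r$, and Lemma \ref{ray} applies.

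(ii) Suppose that such a metric exists, and let $\Sigma\subset\Lambda$ be $h_b$-regular, with measure $\omega$. After scaling, $\cL u\ge\kappa u\ln u$ in $\Omega$. By (i), $\dim_H\Lambda\le a$. We first claim that
\begin{equation}\label{glob}
\kappa\int\Psi\,u\ln u\le\int u\,\cL\Psi\qquad\text{for every Lipschitz function }\Psi\ge0\text{ on }\Sp .
\end{equation}
Indeed, in $\Omega$ we have $\cL\min\{u,k\}\ge\kappa u\ln u\,1_{\{u<k\}}$. We test this inequality with $\Psi(1-\chi)$, where $\chi=\max_j\chi_{z_j,r_j}$ and the balls $B(z_j,r_j)$ cover $\Lambda$. By \eqref{cut}, $\|\cL(\Psi\chi)\|_1\le C_\Psi\sum r_j^N\ln(2/r_j)$, which can be made arbitrarily small. Letting $k\to\infty$ afterwards, we obtain \eqref{glob}.

From now on, constants may depend on $\Sigma$ and on a fixed number $\gamma>1$ with $b\gamma<1$. For a large $T$, let
\[
\beta:=\frac1{\gamma\ln T},\qquad\varrho(x):=\max\{\dist(x,\Sigma),e^{-T}\},\qquad t(x):=\ln\frac2{\varrho(x)},\qquad\Psi:=\varrho^{-\beta}.
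\]
Since $\Psi(y)\ge\Psi(x)(1+|x-y|/\varrho(x))^{-\beta}$, we have
\[
\frac{\cL\Psi}\Psi\le C+2\int_0^t(1-2^{-\beta}e^{-\beta s})\,ds\le C+2t-\frac2\beta(1-e^{-\beta t})=:\kappa\ln\bar u .
\]
By \eqref{glob}, $\int\Psi u\ln(u/\bar u)\le0$. As $u\ln(u/\bar u)\ge u-\bar u$, it follows that $\int u\Psi\le\int\bar u\Psi$.

The regularity of $\Sigma$ gives $|\{\dist(\cdot,\Sigma)\le r\}|\le Cr^N/h_b(r)$. Therefore
\[
\int\bar u\Psi\le C+C\sum_{3\le j\le T}\exp\Big(\beta j-\frac{bj}{\ln j}-\frac a\beta(1-e^{-\beta j})\Big).
\]
Let $\beta':=\beta-b/\ln T=(1/\gamma-b)/\ln T>0$. For $j\ge\sqrt T$, the $j$-th term is at most $CT^{-a\gamma}e^{\beta'j}$. The remaining terms add up to at most $\sqrt Te^{\beta\sqrt T}$, which is negligible in comparison with $T^{-a\gamma}e^{\beta'T}$. Hence
\[
e^{\beta T}\int_{\{\dist(\cdot,\Sigma)\le e^{-T}\}}u\le\int u\Psi\le CT^{-a\gamma}e^{\beta'T}\ln T .
\]
By Fubini's theorem and the upper bound for $\omega$,
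\[
\int\sigma_u(z,e^{-T})\,d\omega(z)\le Ce^{bT/\ln T}\int_{\{\dist(\cdot,\Sigma)\le e^{-T}\}}u\le CT^{-a\gamma}\ln T .
\]
Since $a\ge1$ and $\gamma>1$, Jensen's inequality now shows that $\int\int^\infty\sigma_u(z,e^{-T})^{1/a}\,dT\,d\omega(z)<\infty$. This contradicts Lemma \ref{ray}.

(iii) We may assume that $\Lambda$ is the pole of the stereographic projection and, after scaling, that $Q^{\log}\equiv0$. The intertwining formula \cite[Proposition 1.3]{FS} extends by approximation to integrable functions, at the points where they are smooth. So the Euclidean conformal factor $v$ is a positive smooth solution of $L_\Delta v=\frac4Nv\ln v$ in $\mathbb R^N$, where $L_\Delta$ is the logarithmic Laplacian. Moreover, $\int v\,(1+|x|)^{-N}dx<\infty$. By \cite[Theorem 1.1]{CZ}, every such solution is a multiple of $(\tau^2+|x-x_0|^2)^{-N/2}$ for some $\tau>0$ and $x_0\in\mathbb R^N$. Thus $u$ is bounded, and the metric is not complete.
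\end{proof}

\begin{thebibliography}{99}
\bibitem{AWY} J.~H. Andrade, J.~Wei, and Z.~Ye, \emph{Complete metrics with constant fractional higher order $Q$-curvature on the punctured sphere}, arXiv:2307.03700.
\bibitem{ACDFGW} W.~Ao, H.~Chan, A.~DelaTorre, M.~A. Fontelos, M.~d.~M. Gonz\'alez, and J.~Wei, \emph{On higher-dimensional singularities for the fractional Yamabe problem: a nonlocal Mazzeo--Pacard program}, Duke Math. J. 168 (2019).
\bibitem{ADGW} W.~Ao, A.~DelaTorre, M.~d.~M. Gonz\'alez, and J.~Wei, \emph{A gluing approach for the fractional Yamabe problem with isolated singularities}, J. Reine Angew. Math. 763 (2020).
\bibitem{BP} P.~Baras and M.~Pierre, \emph{Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985).
\bibitem{CD} H.~Chan and A.~DelaTorre, \emph{From fractional Lane--Emden--Serrin equation -- existence, multiplicity and local behaviors via classical ODE -- to fractional Yamabe metrics with singularity of ``maximal'' dimension}, arXiv:2109.05647.
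\bibitem{CM} H.~Chen and L.~Ma, \emph{Complete conformal metrics of constant positive scalar curvature with prescribed isolated singularities}, arXiv:2610.31058.
\bibitem{CW} H.~Chen and T.~Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations 44 (2019).
\bibitem{CZ} H.~Chen and F.~Zhou, \emph{On positive solutions of critical semilinear equations involving the logarithmic Laplacian}, arXiv:2409.04797.
\bibitem{FS} J.~C. Fern\'andez and A.~Salda\~na, \emph{The conformal logarithmic Laplacian on the sphere: Yamabe-type problems and Sobolev spaces}, arXiv preprint (2025).
\bibitem{FKT} R.~L. Frank, T.~K\"onig, and H.~Tang, \emph{Classification of solutions of an equation related to a conformal log Sobolev inequality}, Adv. Math. 375 (2020).
\bibitem{GMS} M.~d.~M. Gonz\'alez, R.~Mazzeo, and Y.~Sire, \emph{Singular solutions of fractional order conformal Laplacians}, J. Geom. Anal. 22 (2012).
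\bibitem{Ka} A.~Karakhanyan, \emph{Singular Yamabe problem for scalar flat metrics on the sphere}, Manuscripta Math. (2024).
\bibitem{La} D.~Labutin, \emph{Thinness for scalar-negative singular Yamabe metrics}, arXiv preprint (2005).
\bibitem{LZ} W.~Li and H.~Zhang, \emph{Singular Yamabe metrics on complements of closed sets}, arXiv:2610.21963.
\bibitem{Li} Y.~Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004).
\bibitem{MP} R.~Mazzeo and F.~Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. 44 (1996).
\bibitem{P} F.~Pacard, \emph{The Yamabe problem on subdomains of even-dimensional spheres}, Topol. Methods Nonlinear Anal. 6 (1995).
\bibitem{SSV} R.~Schilling, R.~Song, and Z.~Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.
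\bibitem{S88} R.~Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988).
\bibitem{S91} R.~Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in Differential Geometry, Longman, 1991.
\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988).
\end{thebibliography}

\end{document}
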